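\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sm}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Pointwise gradient estimates and maximal regularity up to the boundary for degenerate fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for viscosity solutions of $|Du|^\gamma F(D^2u)=f$ the field $|Du|^\gamma Du$ has, up to the boundary, the regularity which the gradient has in the uniformly elliptic case. If $F$ is convex or concave and $f\in L^p$, this field is in $W^{1,p}$, for every finite $p$ above a universal exponent $q<n$. For arbitrary $F$ and $p>n$ we find the sharp boundary H\"older exponents of this field and of $Du$. These results rest on a pointwise potential estimate which holds in $C^{1,\mathrm{Dini}}$ domains and for every degeneracy law. It implies that solutions are $C^1$ up to the boundary when $f\in L^{n,1}$, however fast the ellipticity degenerates at critical points.
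\end{abstract}

\section{Introduction}

This paper is devoted to optimal boundary and global estimates for viscosity solutions of equations whose prototype is
\begin{equation}\label{model}
|Du|^\gamma F(D^2u)=f(x),\qquad \gamma\ge0,
\end{equation}
in a domain $\Omega\subset\rn$, $n\ge2$, with Dirichlet data on a portion of $\partial\Omega$. More generally we consider
\begin{equation}\label{eq}
H(Du,x)F(D^2u,x)=f(x),\qquad H(\xi,x)\ge\sigma(|\xi|).
\end{equation}
The function $H$ is continuous, and the \emph{degeneracy law} $\sigma:[0,\infty)\to[0,\infty)$ is any continuous nondecreasing function which is positive on $(0,\infty)$. We assume that $F(0,x)=0$ and
\begin{equation}\label{HF}
\begin{gathered}
\M^-(M-N)\le F(M,x)-F(N,x)\le\M^+(M-N),\\
|F(M,x)-F(M,y)|\le\omega(|x-y|)\,|M|,
\end{gathered}
\end{equation}
where $\omega$ is a modulus of continuity and $\M^\pm$ are the Pucci operators with constants $0<\lambda\le\Lambda$. Enlarging $\Lambda$, we suppose $\Lambda\ge2n\lambda$.

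A multiple of $x_n^{1+1/(1+\gamma)}$ solves $|Du|^\gamma\Delta u=1$ in a half-space, so for $\gamma>0$ the gradient is in general only H\"older continuous. However, if we set
$$
V(\xi)=|\xi|^\gamma\xi,
$$
then $V(Du)$ is linear in this example. The content of our first two theorems is that this is typical: the loss of regularity caused by the degeneracy comes from inverting $V$.

\smallskip

Interior $C^{1,\alpha}$ estimates for \eqref{model} with bounded $f$ are due to Imbert and Silvestre \cite{IS}. The exponent was sharpened in \cite{ART}, and global estimates were obtained in \cite{BD}. Ara\'ujo and Sirakov \cite{AS} then proved that in a $C^2$ domain, with $C^{1,\alpha'}$ data and bounded $f$, solutions are $C^{1,\alpha}$ at the boundary with the optimal exponent $\alpha=\min\{\alpha',1/(1+\gamma)\}$. For \eqref{eq} with $H\simeq|\xi|^\gamma$ they assumed in addition an a priori global $C^1$ estimate. Global estimates for more general laws of power growth are in \cite{BBLL}. Li, Li and Wang \cite{LLW} extended the boundary result for \eqref{model} to $C^{1,\alpha'}$ domains, and proved differentiability at $C^{1,\mathrm{Dini}}$ boundary points, still for bounded $f$.

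For unbounded $f$ the results known to us are interior ones. Kim and Lee \cite{KL} reached the exponent $(1-n/p)/(1+\gamma)$ for $f\in L^p$, $p>n$; see also \cite{WYZ} and the work of Pimentel, Santos and Teixeira described there. For $f$ in the Lorentz space $L^{n,1}$, \cite{KL} gives a log-Lipschitz bound for $u$, and H\"older estimates for $p<n$ are left there as an open question. As for second derivatives, $D^2u$ admits no $L^\varepsilon$ estimate \cite{LLW}, while Byun, Kim and Oh \cite{BKO} proved an interior weighted Hessian estimate with a small exponent of integrability. For laws which are not of power type, interior $C^1$ regularity was established in \cite{APPT} under a Dini condition on $\sigma^{-1}$. That line of work is continued in \cite{AN} and, up to the boundary of $C^2$ domains, in \cite{WJ}.

One would like to have for \eqref{model} the two sharp theorems of the uniformly elliptic theory. These are the $W^{2,p}$ estimate for $p>n-\varepsilon$ of Caffarelli, Escauriaza and Winter \cite{C,E,W}, and the gradient potential estimate of Daskalopoulos, Kuusi and Mingione \cite{DKM} (see \cite{AB} for Dini domains). We prove both, up to the boundary.

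\smallskip

We use the following notation and standing hypotheses. Let $\Omega_r^+(x)=\Omega\cap B_r(x)$ and $\Omega_r'(x)=\partial\Omega\cap B_r(x)$, the center being omitted when it is the origin. The set $\Omega_1'$ may be empty, so interior estimates are included. Throughout, $u\in C(\overline\Omega\cap B_1)$ is a bounded viscosity solution of \eqref{eq} in $\Omega_1^+$, and \eqref{HF} holds. The function $f$ is continuous in the open set $\Omega_1^+$, possibly unbounded, and is extended by zero. Boundary data are given as restrictions of functions $g$ defined in $B_1$. We write $T_xu(y)=u(x)+Du(x)\cdot(y-x)$, and $\hat\mu(r)=\int_0^r\mu(s)\,ds/s$ for nondecreasing $\mu\ge0$.

On the domain we assume that there is such a $\mu$, with $\hat\mu(1)<\infty$, and that for each $z\in\Omega_1'$ there is a unit vector $\nu$ for which
\begin{equation}\label{HD}
B_r(z)\cap\{(y-z)\cdot\nu>r\mu(r)\}\subset\Omega_r^+(z)\subset\{(y-z)\cdot\nu>-r\mu(r)\}
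\end{equation}
whenever $B_r(z)\subset B_1$. This holds in $C^{1,\mathrm{Dini}}$ domains, and with $\mu(r)=\mu_0r^a$ in $C^{1,a}$ domains.

An operator $G$ \emph{has $C^{1,\tau'}$ estimates with constant $C'$} if $\|v\|_{C^{1,\tau'}(B_{1/2})}\le C'\|v\|_{L^\infty(B_1)}$ for all solutions of $G(D^2v)=0$ in $B_1$. Let $\alpha_F$ be the supremum of those $\tau'\le1$ for which all the operators $F(\cdot,x)$ have such estimates with a common constant. Then $\alpha_F>0$, and $\alpha_F=1$ if $F$ is convex or concave in $M$ \cite{CC}. Constants $C$ may depend on $n,\lambda,\Lambda,\omega,\mu$ and the exponents in the statement. When $\tau<\alpha_F$ is required, they also depend on a pair $\tau'>\tau$, $C'$ as above.

\medskip

We begin with power laws. For $p=\infty$, estimates \eqref{a1} and \eqref{a2} below contain the main theorems of \cite{AS}, without the a priori $C^1$ hypothesis. Estimate \eqref{a3} adds information also in that case.

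\begin{thm}\label{thmH}
Let $\sigma(t)=t^\gamma$, $\gamma\ge0$, $0<\alpha'<1$ and $n<p\le\infty$. Suppose $\mu(r)=\mu_0r^{\alpha'}$, $u=g$ on $\Omega_1'$, and
$$
A:=\|u\|_{L^\infty(\Omega_1^+)}+\|g\|_{C^{1,\alpha'}(B_1)}+\|f\|_{L^p(\Omega_1^+)}^{1/(1+\gamma)}<\infty.
$$
Set
$$
\alpha=\min\Big\{\alpha',\frac{1-n/p}{1+\gamma}\Big\},\qquad \bar\alpha=\min\Big\{\alpha',1-\frac np\Big\}.
$$
Then, for every $0<\tau<\alpha_F$,
\begin{gather}
|u(x)-T_{x_0}u(x)|\le CA|x-x_0|^{1+\alpha}\quad\mbox{for }x\in\Omega^+_{1/2},\ x_0\in\Omega'_{1/2},\label{a1}\\
\|u\|_{C^{1,\min\{\alpha,\tau\}}(\Omega^+_{1/2})}\le CA,\label{a2}\\
[V(Du)]_{C^{\bar\alpha}(\Omega'_{1/2})}+[V(Du)]_{C^{\min\{\bar\alpha,\tau\}}(\Omega^+_{1/2})}\le CA^{1+\gamma}.\label{a3}
\end{gather}
\end{thm}

From now on $q=q(n,\lambda,\Lambda)\in(n/2,n)$ is the exponent given by Theorem \ref{barrier} below. The next result is the Calder\'on--Zygmund theorem for \eqref{model}. To our knowledge it is new for every $p$, even in the interior and for $|Du|^\gamma\Delta u=f$.

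\begin{thm}\label{thmCZ}
Let $\sigma(t)=t^\gamma$, $\gamma>0$, and let $F$ be convex or concave in $M$. Let $q<p<\infty$, $\bar p\ge p$ and $\bar p>n$. If $\mu(r)=\mu_0r$, $f\in L^p$, and $u=g$ on $\Omega_1'$ with $g\in W^{2,\bar p}(B_1)$, then $|Du|^\gamma Du\in W^{1,p}(\Omega^+_{1/2})$ and
$$
\big\||Du|^\gamma Du\big\|_{W^{1,p}(\Omega^+_{1/2})}\le C\|f\|_{L^p(\Omega_1^+)}+C\big(\|u\|_{L^\infty(\Omega_1^+)}+\|g\|_{W^{2,\bar p}(B_1)}\big)^{1+\gamma}.
$$
\end{thm}

For divergence form equations of $p$-Laplace type, analogous estimates of the flux are known for data in $L^2$ \cite{CM} and, in the interior, for data in $L^s$ with $1<s<2+\varepsilon$ \cite{DFKM}.

Both theorems come from a pointwise estimate in which $\sigma$ is arbitrary. Let $\Psi$ be the inverse function of $t\mapsto t\sigma(t)$, so that $\Psi(s)=s^{1/(1+\gamma)}$ for \eqref{model}. Following \cite{DKM}, set
$$
P(x,r)=\int_0^r\Big(\fint_{B_s(x)}|f|^q\Big)^{1/q}ds.
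$$

\begin{thm}\label{thmP}
Let $x\in\overline\Omega\cap B_{3/4}$. Let $0<\tau<1$ if $x\in\partial\Omega$, and $0<\tau<\alpha_F$ otherwise. Suppose that $|u-\ell_g|\le r\eta(r)$ on $\Omega_r'(x)$ for $0<r\le1/4$, with $\ell_g$ affine and $\eta\ge0$ nondecreasing, and that
$$
A_x:=\|u\|_{L^\infty(\Omega_1^+)}+|D\ell_g|+\hat\eta(1/4)+\Psi\big(P(x,1/4)\big)<\infty.
$$
Then $u$ is differentiable at $x$, and
\begin{equation}\label{point}
|Du(x)|\le CA_x,\qquad \sup_{\Omega_r^+(x)}|u-T_xu|\le Cr\,\varpi_x(r)\quad\mbox{for }0<r\le1/4,
\end{equation}
where
$$
\varpi_x(r)=\sup_{r\le s\le1/4}\Big(\frac rs\Big)^\tau\Big[\Psi\big(P(x,s)\big)+\hat\eta(s)+A_x\big(\hat\mu(s)+s\big)\Big].
$$
The constant $C$ does not depend on $\sigma$ or $H$.
\end{thm}

\begin{cor}\label{cor}
Let $u=g$ on $\Omega_1'$, where $Dg$ has a modulus of continuity $\eta$ with $\hat\eta(1)<\infty$, and take $\ell_g=T_xg$ above.

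(i) If $f\in L^{n,1}$ then, for every law $\sigma$, $u$ is $C^1$ in $\overline\Omega\cap B_{3/4}$. A modulus of continuity of $Du$ is $C\sup_x\varpi_x$.

(ii) If $\sigma(t)=t^\gamma$ and $q<p<n$, then
$$
\|Du\|_{L^{(1+\gamma)np/(n-p)}(\Omega^+_{3/4})}\le C\big(\|u\|_{L^\infty}+\|Dg\|_{L^\infty}+\hat\eta(1)+\|f\|_{L^p}^{1/(1+\gamma)}\big).
$$
\end{cor}

\begin{remark}
Part (i) removes the Dini condition on $\sigma^{-1}$ from \cite{APPT}, and improves the log-Lipschitz bound of \cite{KL} to $C^1$ regularity. The exponent in (ii) exceeds $n$, so (ii) gives the H\"older estimate for $p<n$ asked for in \cite{KL}, for operators satisfying \eqref{HF}.
\end{remark}

\begin{remark}
The following examples in the half-ball $B_1^+$, with $F(M)=\tr M$, show that the results are sharp.

(a) For $u=x_n|x|^a$ we have $|Du|^\gamma\Delta u\in L^p$ as soon as $a(1+\gamma)>1-n/p$, while $Du$ and $V(Du)$ are homogeneous of degrees $a$ and $a(1+\gamma)$. Harmonic functions show that the restriction by $\alpha'$ is needed too. Thus $\alpha$ and $\bar\alpha$ cannot be increased.

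(b) The function $u=x_n(2+\sin\log\log(e^2/|x|))$ is not differentiable at $0$. For every $\sigma$ it satisfies $\sigma(|Du|)|\Delta u|\le C/(|x|\log(e^2/|x|))$, which is in $L^{n,s}$ for all $s>1$.

(c) If $|f|\le1$ then $\Psi(P(x,s))\le\Psi(s)$. On the other hand, the function $u(x_n)$ defined by $\int_0^{u'}\sigma=x_n$ solves $\sigma(|Du|)\Delta u=1$, with $u'(0)=0$ and $u'\ge\Psi(x_n)$. For instance, for $\sigma(t)=e^{-1/t}$, bounded $f$, and smooth boundary and data, the optimal modulus of continuity of $Du$ is $1/|\log r|$.
\end{remark}

\begin{remark}
Convexity cannot be dropped in Theorem \ref{thmCZ}, as one sees by adding a large linear function to the singular solutions of \cite{NV}. We do not know whether the endpoint $\tau=\alpha_F$ can be allowed in \eqref{a2} when the supremum defining $\alpha_F$ is attained. Also, we keep the qualitative assumption that $f$ is continuous inside the domain, although its modulus of continuity enters no estimate.
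\end{remark}

Let us describe the tools. In \cite{KL,WYZ} an unbounded source is removed by a corrector with small Lipschitz norm, so that the gradients of test functions stay away from the degenerate set. Such correctors are not available when $f$ is only small in $L^q$, $q<n$. The main new ingredient, in Section \ref{secbar}, is a corrector which may be very steep but is \emph{monotone} in a prescribed direction. It can therefore only push gradients away from the degenerate set. In Section \ref{secflat} we use it to run the compactness method of \cite{IS}, in the boundary form of \cite{LZ,LLW}, for a class of inequalities in which $\sigma$ no longer appears. In Section \ref{secproof} we iterate. The errors at different scales need not be summable, and we sum them only over the scales at which the slope is large, in the spirit of the exit time argument of \cite{KM}. Theorem \ref{thmCZ} then follows from a level set argument modeled on \cite{C}, because Theorem \ref{thmP} shows that the equation is nondegenerate on every ball which that argument selects.

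\section{Monotone barriers for uniformly elliptic operators}\label{secbar}

In this section constants depend only on $n,\lambda,\Lambda$. Its main result is the following.

\begin{thm}\label{barrier}
There exist $q\in(n/2,n)$ and $C_*$ with the following property. Let $S\subset\overline B_1$ be compact, $0\le h\in C(S)$, $|e|=1$ and $m>C_*\|h\|_{L^q(S)}$. Then there is $v\in C^2(\rn)$ such that
$$
\M^-(D^2v)>h,\qquad \partial_ev>0,\qquad |v|<m\qquad\mbox{on }S.
$$
\end{thm}

Without the condition $\partial_ev>0$ this is a form of the theorem of Fabes and Stroock \cite{FS}. As they do, we prove a reverse H\"older inequality for an adjoint solution. The monotonicity constraint produces a second measure, which we control by Widman's hole filling technique.

\begin{proof}
Extend $h$ to a nonnegative function in $C_c(B_2)$, keeping $m>C_*\|h\|_{L^q}$. Let $D=\overline B_6$, let $\mathcal A$ be the set of symmetric matrices with $\lambda I\le A\le\Lambda I$, and let $n'=n/(n-1)$.

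\smallskip
\noindent\emph{Step 1: duality.} Let $X$ be the disjoint union of $D\times\mathcal A$ and three copies of $D$. If the required $v$ does not exist, the affine subspace
$$
\big\{(\tr(AD^2v)-h,\ \partial_ev,\ m-v,\ m+v):\ v\in C^2(\rn)\big\}\subset C(X)
$$
misses the open cone of strictly positive functions. By the Hahn--Banach theorem there are nonnegative measures $\pi$ on $D\times\mathcal A$ and $\nn,\sm_+,\sm_-$ on $D$, not all zero, whose pairing with each element of this subspace is nonpositive. The part of the pairing which is linear in $v$ must vanish. Writing $\mm$ for the projection of $\pi$ on $D$ and $\sm=\sm_++\sm_-$, we get
\begin{gather}
\int\tr(AD^2v)\,d\pi+\int\partial_ev\,d\nn=\int v\,d(\sm_+-\sm_-)\quad\mbox{for all }v\in C^2(\rn),\label{adj}\\
m\,\sm(D)\le\int h\,d\mm.\label{adj2}
\end{gather}
Taking $v=|x|^2+13\,x\cdot e$ gives $\mm(D)+\nn(D)\le C\sm(D)$. Hence $\sm\ne0$, and we normalize $\sm(D)=1$. It suffices to show that $\mm$ has a density with
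\begin{equation}\label{goal}
\|\mm\|_{L^s(B_2)}\le C\quad\mbox{for some }s=s(n,\lambda,\Lambda)>n'.
\end{equation}
Indeed, for $q\in(n/2,n)$ with $q\ge s/(s-1)$, \eqref{adj2} then gives $m\le C_*\|h\|_{L^q}$ with a suitable $C_*$, a contradiction.

\smallskip
\noindent\emph{Step 2: a Caccioppoli inequality.} Let $B_{2r}(z)\subset D$. We omit the center $z$ and set $\mathcal R=B_{2r}\setminus B_r$. Let $\psi$ be smooth and convex with $|D\psi|\le1$, and put $\chi=\psi-\psi(z)+2(x-z)\cdot e$. Then $\partial_e\chi\ge1$, $|D\chi|\le3$, $|\chi|\le6r$ in $B_{2r}$, and $\tr(AD^2\chi)\ge\lambda\Delta\psi\ge0$. We use \eqref{adj} with $v=\zeta\chi$, where $\zeta\in C_c^\infty(B_{2r})$ is a standard cutoff equal to $1$ in $B_r$. This yields
\begin{equation}\label{cacc}
\lambda\int_{B_r}\Delta\psi\,d\mm+\nn(B_r)\le C\big[r^{-1}\mm(\mathcal R)+\nn(\mathcal R)+r\,\sm(B_{2r})\big].
\end{equation}

\noindent\emph{Step 3: decay of $\nn$.} Let $z\in B_4$ and $J(r)=\int_{B_r}|x-z|^{-1}d\mm+\nn(B_r)$. Take $\psi=(\varepsilon^2+|x-z|^2)^{1/2}$, for which $\Delta\psi\ge(n-1)/\psi$, and let $\varepsilon\to0$ in \eqref{cacc}. We obtain $J(1)\le C$ and
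$$
J(r)\le C\big(J(2r)-J(r)\big)+Cr\qquad\mbox{for }r\le1/2.
$$
Thus $J(r)\le\frac{C}{C+1}J(2r)+r$. By iteration, and since $\nn(D)\le C$, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{decay}
\nn(B_r(z))\le Cr^\kappa\qquad\mbox{for }z\in B_4,\ r>0.
\end{equation}

\noindent\emph{Step 4: reverse H\"older inequality.} Let $0\le\phi\in C_c(B_r(z))$ with $\int\phi^n=|B_1|$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{V}, the measure $\phi^ndx$ is transported to Lebesgue measure on the unit ball by the gradient of a convex function $\psi$. We may take $\psi$ to be $1$-Lipschitz in $\rn$, and its Alexandrov Hessian satisfies $\det D^2\psi=\phi^n$ a.e.\ in $\{\phi>0\}$. By the arithmetic-geometric mean inequality, $\Delta\psi\ge n\phi$ as measures. Applying \eqref{cacc} to mollifications of $\psi$ we bound $\int\phi\,d\mm$. By duality, $\mm$ has a density in $B_r$ and
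\begin{equation}\label{rh0}
\|\mm\|_{L^{n'}(B_r)}\le Cr^{-1}\mm(B_{2r})+CY,\qquad Y=\nn(B_{2r})+r\,\sm(B_{2r}).
\end{equation}
In particular $\|\mm\|_{L^{n'}(B_4(0))}\le C$.

Now let $B_{2r}(z)\subset B_4(0)$, and let $G$ be the Hardy--Littlewood maximal function of $\nn+\sm$. We have $Y\le Cr^\kappa$ by \eqref{decay}, and also $Y\le Cr^n\inf_{B_{2r}}G$. A geometric mean of these bounds gives
$$
Y\le Cr^{n-1}\inf_{B_{2r}}G^a,\qquad a=\frac{n-1-\kappa}{n-\kappa}\in\Big(0,\frac1{n'}\Big).
$$
Dividing \eqref{rh0} by $r^{n-1}$ we arrive at
$$
\Big(\fint_{B_r}\mm^{n'}\Big)^{1/n'}\le C\fint_{B_{2r}}\mm+C\Big(\fint_{B_{2r}}(G^a)^{n'}\Big)^{1/n'}.
$$
By the weak type $(1,1)$ inequality, $G^a$ is bounded in $L^s(B_4(0))$ for each $s<1/a$, and $1/a>n'$. Gehring's lemma \cite[Chapter V, Proposition 1.1]{G} states that the last inequality then implies $\|\mm\|_{L^s(B_2)}\le C(\|\mm\|_{L^{n'}(B_4)}+\|G^a\|_{L^s(B_4)})$ for some $s\in(n',1/a)$, the balls being centered at $0$. This is \eqref{goal}.
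\end{proof}

We say that an inequality for $w$ holds \emph{where $|Dw+\xi|>t$} if it holds in the viscosity sense for the test functions $\varphi$ which satisfy $|D\varphi+\xi|>t$ at the contact point.

\begin{lemma}\label{comp}
Let $U$ be an open subset of a ball of radius $1$, and $0\le h\in C(U)$. Let $w\in C(\overline U)$ satisfy $F(D^2w,x)\ge-h$ in $U$ where $|Dw+\xi|>t$. If $\varphi\in C^2(\rn)$ and $|e|=1$ are such that $F(D^2\varphi,x)\le0$ and $(D\varphi+\xi)\cdot e>t$ in $U$, then
$$
\max_{\overline U}(w-\varphi)\le\max_{\partial U}(w-\varphi)+2C_*\|h\|_{L^q(U)}.
$$
\end{lemma}

\begin{proof}
Exhausting $U$ from inside, we may assume $h\in C(\overline U)$ and $|\partial U|=0$. Let $v$ be given by Theorem \ref{barrier} for the direction $-e$. Then $(D(\varphi-v)+\xi)\cdot e>t$ and $F(D^2(\varphi-v),x)\le-\M^-(D^2v)<-h$. So $w-\varphi+v$ has no interior maximum, and the claim follows on letting $m\downarrow C_*\|h\|_{L^q}$.
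\end{proof}

\section{Flatness estimates for the degenerate case}\label{secflat}

Let $U\subset B_1$ be open with $0\in\overline U$. We call $w\in C(\overline U\cap B_1)$ \emph{$\delta$-normalized} if $|w|\le1$ and the following two conditions hold.
\begin{itemize}
\item Either $U=B_1$ (the interior case), or (the boundary case)
$$
B_1\cap\{x_n>\delta\}\subset U\subset\{x_n>-\delta\}\quad\mbox{and}\quad|w|\le\delta\ \mbox{ on }\partial U\cap B_1.
$$
\item There are $\xi\in\rn$, $0\le h\in C(U)$ with $\|h\|_{L^q(U)}\le\delta$, and an operator $F$ as in \eqref{HF} with $F(0,x)=0$ and $|F(M,x)-F(M,0)|\le\delta|M|$, such that
\begin{equation}\label{class}
-h\le F(D^2w,x)\le h\quad\mbox{in }U\quad\mbox{where }|Dw+\xi|>\delta(1+|\xi|).
\end{equation}
\end{itemize}
Then $-w$ is $\delta$-normalized too, with $-\xi$ and $-F(-M,x)$. The goal of this section is the next theorem.

\begin{thm}\label{flat}
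(a) Let $0<\tau<\tau'\le1$. In the interior case assume that $F(\cdot,0)$ has $C^{1,\tau'}$ estimates with constant $C'$. There exist $C_0$ and $\rho,\delta\in(0,1/4)$, depending only on $n,\lambda,\Lambda,\tau,\tau',C'$, such that for each $\delta$-normalized $w$ there is an affine $l$ with
$$
|Dl|\le C_0,\qquad \sup_{U\cap B_\rho}|w-l|\le\rho^{1+\tau}.
$$
In the boundary case $l$ is a multiple of $x_n$.

(b) There is $C_1=C_1(n,\lambda,\Lambda)$, and for each $\varepsilon>0$ there is $\delta_1=\delta_1(n,\lambda,\Lambda,\varepsilon)>0$, with the following property. Let $w$ be $\delta_1$-normalized, with $|\xi|\ge1/\delta_1$ and $F(\cdot,0)$ convex or concave. Then for all $x\in U\cap B_{1/4}$ outside a set of measure at most $\varepsilon$ there is an affine $l_x$ such that
$$
|w(y)-l_x(y)|\le C_1|y-x|^2\qquad\mbox{for }y\in U\cap B_{1/2}.
$$
\end{thm}

We first prove a stability lemma. The end of its proof is the argument of \cite[Lemma 6]{IS}.

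\begin{lemma}\label{stab}
In an open set, let $w_k\to w$ and $F_k(M,x)\to F_\infty(M)$ locally uniformly, where the $F_k$ have ellipticity constants $\lambda,\Lambda$ and $F_k(0,x)=0$. Let $\delta_k\to0$, and let the continuous functions $h_k\ge0$ tend to $0$ in $L^q_{\rm loc}$. If $F_k(D^2w_k,x)\ge-h_k$ where $|Dw_k+\xi_k|>\delta_k(1+|\xi_k|)$, then $F_\infty(D^2w)\ge0$. The symmetric statement holds for supersolutions.
\end{lemma}

\begin{proof}
Along a subsequence, either $|\xi_k|\to\infty$ or $\xi_k\to\xi$. Suppose a quadratic polynomial $Q$ with Hessian $M$ touches $w$ strictly from above, say at $0$, and $F_\infty(M)<0$.

Assume first that $|\xi_k|\to\infty$ or $DQ(0)+\xi\ne0$, and let $e_k$ be the direction of $DQ(0)+\xi_k$. In a small ball $B$ around $0$ we have $(DQ+\xi_k)\cdot e_k>\delta_k(1+|\xi_k|)$ and $F_k(M,x)<0$ for large $k$. Lemma \ref{comp} gives in the limit $\max_{\overline B}(w-Q)\le\max_{\partial B}(w-Q)$, which is false. In particular, when $\xi_k\to\xi$ we have proved that $F_\infty(D^2w)\ge0$ where $|Dw+\xi|>0$.

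Assume now $DQ(0)+\xi=0$. As $F_\infty(M)<0$, there is a unit vector $e$ with $Me=-ae$, $a>0$. For small $\varepsilon$, the function $w-Q+\varepsilon|x\cdot e|$ has a local maximum at some $x_\varepsilon$. Changing the sign of $e$ if needed, $x_\varepsilon\cdot e\ge0$. Then $w-(Q-\varepsilon x\cdot e)$ also has a local maximum at $x_\varepsilon$, and
$$
(DQ(x_\varepsilon)-\varepsilon e+\xi)\cdot e=-a\,x_\varepsilon\cdot e-\varepsilon\neq0.
$$
Hence $F_\infty(M)\ge0$, a contradiction.
\end{proof}

\begin{prop}\label{compact}
Let $w_k$ be $\delta_k$-normalized in $U_k$, with $\delta_k\to0$, all in the interior case or all in the boundary case. Along a subsequence, $F_k(\cdot,0)\to F_\infty$ locally uniformly and $\sup_{U_k\cap B_{3/4}}|w_k-w|\to0$, where $w\in C(B_{3/4})$ and $|w|\le1$. In the interior case $F_\infty(D^2w)=0$ in $B_{3/4}$. In the boundary case $F_\infty(D^2w)=0$ in $B_{3/4}^+$ and $w=0$ for $x_n\le0$.
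\end{prop}

\begin{proof}
We may assume that the operators converge, and that $|\xi_k|$ is bounded or tends to infinity.

\smallskip
\noindent\emph{Interior compactness.} We use a blow-up argument as in \cite{Si}. By \cite[Theorem 1.1]{IS2}, a continuous function which satisfies $\M^+(D^2w)\ge-C$ and $\M^-(D^2w)\le C$ where its gradient exceeds some constant is locally H\"older continuous, with an exponent depending only on $n,\lambda,\Lambda$. This applies to each $w_k$, since $h_k$ is locally bounded. Fix $\beta\in(0,1)$ smaller than that exponent, than the Krylov--Safonov exponent, and than $2-n/q$.

Let $B$ be a ball with $\overline B\subset U_k$ for large $k$, let $d(x)=\dist(x,\partial B)$, and
$$
L_k=\sup_{x\ne y\in B}\min\{d(x),d(y)\}^\beta\,\frac{|w_k(x)-w_k(y)|}{|x-y|^\beta}<\infty.
$$
Suppose $L_k\to\infty$ along a subsequence. Choose $x_k,y_k$ realizing at least $L_k/2$, with $d_k:=d(x_k)\le d(y_k)$. Put $r_k=|x_k-y_k|$ and $m_k=|w_k(x_k)-w_k(y_k)|$. Since $2\ge m_k\ge\frac12L_k(r_k/d_k)^\beta$, we have $r_k/d_k\to0$, and $m_k\ge r_k^\beta\ge r_k$ for large $k$. The functions
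$$
W_k(y)=\frac{w_k(x_k+r_ky)-w_k(x_k)}{m_k},\qquad |y|<\frac{d_k}{2r_k},
$$
satisfy $W_k(0)=0$, $[W_k]_{C^\beta}\le4$ and $\max_{|y|=1}|W_k|\ge1$. Let $\xi_k'=r_k\xi_k/m_k$. Because $r_k/m_k\le1$, \eqref{class} implies
$$
\M^+(D^2W_k)\ge-h_k',\quad\M^-(D^2W_k)\le h_k'\quad\mbox{where }|DW_k+\xi_k'|>\delta_k(1+|\xi_k'|),
$$
with $\|h_k'\|_{L^q}\le r_k^{2-n/q-\beta}\delta_k\to0$. By Lemma \ref{stab}, a subsequence converges to a nonconstant function $W$ on $\rn$ with $\M^+(D^2W)\ge0\ge\M^-(D^2W)$ and $|W|\le4|y|^\beta$. This contradicts the Krylov--Safonov estimate on large balls.

So $L_k$ is bounded. A subsequence of $w_k$ therefore converges locally uniformly in $B_1$, respectively $B_1^+$, and by Lemma \ref{stab} the limit solves $F_\infty(D^2w)=0$.

\smallskip
\noindent\emph{Boundary values.} Let $a=\lambda/(8n\Lambda)$, $|z'|\le3/4$ and $s=x_n+\delta_k$. In the cylinder $\mathcal C=\{|x'-z'|<1/8,\ 0<s<a\}$ consider
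$$
\varphi=\delta_k+K\Big(s-\frac{s^2}{4a}+|x'-z'|^2\Big).
$$
We have $\M^+(D^2\varphi)<0$ and $\partial_n\varphi\ge K/2$. For large $K$, also $\varphi\ge w_k$ on $\partial(\mathcal C\cap U_k)$. If $|\xi_k|\to\infty$, Lemma \ref{comp} applies for large $k$ with $e=\xi_k/|\xi_k|$. If $|\xi_k|$ is bounded, it applies with $e=e_n$, once $K>2\sup_k|\xi_k|+2$. The same holds for $-w_k$. Therefore
$$
|w_k(x)|\le K(x_n+\delta_k)+C\delta_k\qquad\mbox{for }x\in U_k\cap B_{3/4},\ x_n<a/2.
$$
Together with the interior convergence, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
In both parts we argue by contradiction. We take counterexamples $w_k$ with $\delta_k\to0$, and let $w$ be the limit in Proposition \ref{compact}. In the boundary case, \cite[Lemma 4.1]{SS} gives for each $z\in\overline B_{1/2}$ with $z_n=0$ a number $c_z$ such that
\begin{equation}\label{SS}
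|c_z|\le C,\qquad|w(x)-c_zx_n|\le C|x-z|^2\quad\mbox{in }B_{3/4}^+,
\end{equation}
with $C=C(n,\lambda,\Lambda)$. No convexity is needed for this.

\smallskip
(a) In the interior case, let $v_k$ solve $F_k(D^2v_k,0)=0$ in $B_{2/3}$ with $v_k=w$ on the boundary. By stability and uniqueness \cite{CC}, $v_k\to w$, so $w$ inherits the $C^{1,\tau'}$ estimate. In both cases we thus have an $l$ of the required form with $|Dl|\le C_0$ and $|w-l|\le C_0|x|^{1+\tau'}$ in $B_{1/4}$, respectively $B^+_{1/4}$. The constant $C_0$ is independent of the sequence, so we may fix $\rho$ beforehand with $C_0\rho^{\tau'-\tau}\le1/2$. Then the conclusion holds for $w_k$ with $k$ large, a contradiction.

\smallskip
(b) Now $|\xi_k|\to\infty$ and $F_\infty$ is convex or concave. Let $O$ be $B_{1/2}$, respectively $B_{1/2}^+$. By the Evans--Krylov theorem $w\in C^2(O)$ and $|D^2w|\le C(n,\lambda,\Lambda)$ in $O$. Near $\{x_n=0\}$ this bound follows by applying the theorem to $w-c_zx_n$ in $B_{x_n}(x)$, $z=(x',0)$, and using \eqref{SS}.

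A thin strip around $\{x_n=0\}$ has measure less than $\varepsilon/2$. The rest of $U_k\cap B_{1/4}$ is covered by finitely many balls $B_\varrho(x_0)$ with $\overline B_{5\varrho}(x_0)\subset O$. We fix one of them, omit its center, and show that the exceptional set in $B_\varrho$ has measure $o(1)$ as $k\to\infty$.

Let $e_k=\xi_k/|\xi_k|$. Theorem \ref{barrier} gives functions $v_k$, tending to $0$ uniformly in $\overline B_{5\varrho}$, with
$$
\M^-(D^2v_k)>h_k+|F_k(D^2w,x)|,\qquad\partial_{e_k}v_k>0.
$$
Set $Z_k=w_k-w-v_k$. Suppose $\varphi$ touches $Z_k$ from below at a point where $|D\varphi|\le1$. Then $\varphi+w+v_k$ touches $w_k$ from below, and $(D(\varphi+w+v_k)+\xi_k)\cdot e_k\ge|\xi_k|-C$. For large $k$ we may thus use \eqref{class}, which gives $\M^-(D^2\varphi)\le0$. Consider the $1$-Lipschitz function
$$
\tilde Z_k(x)=\min_{y\in\overline B_{5\varrho}}\big(Z_k(y)+|x-y|\big)\le Z_k(x).
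$$
For $x\in B_{4\varrho}$ and large $k$ the minimum is attained at an interior point $y$. A function touching $\tilde Z_k$ from below at $x$ has slope at most $1$ there, and a translate of it touches $Z_k$ from below at $y$. Hence $\M^-(D^2\tilde Z_k)\le0$ in $B_{4\varrho}$, with no restriction on the gradient. The function $-v_k$ satisfies the same inequality.

We recall the $W^{2,\varepsilon}$ estimate \cite[Lemma 7.8]{CC}. If $\M^-(D^2Z)\le0$ in $B_{4\varrho}$, then for all $x\in B_\varrho$ outside a set of measure $C\varrho^n(\|Z\|_\infty/\varrho^2)^{\varepsilon_0}$ there is $\zeta\in\rn$ with
\begin{equation}\label{touch}
Z(y)\ge Z(x)+\zeta\cdot(y-x)-|y-x|^2\qquad\mbox{in }B_{4\varrho}.
\end{equation}
Here $\varepsilon_0=\varepsilon_0(n,\lambda,\Lambda)>0$. If $\|Z\|_\infty\le\varrho^2$, then \eqref{touch} forces $|\zeta|\le3\|Z\|_\infty^{1/2}$.

So for $x\in B_\varrho$ outside a set of measure $o(1)$, \eqref{touch} holds for both $\tilde Z_k$ and $-v_k$, with slopes $o(1)$. Fix such an $x$. Then $\tilde Z_k(x)=Z_k(x)$, since otherwise $\tilde Z_k$ would decrease at unit rate from $x$ towards the minimizing point. Hence \eqref{touch} holds for $Z_k$.

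Next, $\tilde v=v_k-T_xv_k$ satisfies $\tilde v\le|\cdot-x|^2$, and we claim a similar bound from below. Let $0<r=|y-x|<\varrho$. Since $\Lambda\ge2n\lambda$, we have $\M^-(D^2|\cdot|^{1/2})<0$ away from the origin. As $\M^-(D^2\tilde v)>0$ and $\tilde v\le9r^2$ in $B_{2r}(y)$, comparison in $B_{2r}(y)\setminus\{y\}$ gives
$$
\tilde v\le\tilde v(y)+\big(9r^2-\tilde v(y)\big)\Big(\frac{|\cdot-y|}{2r}\Big)^{1/2}.
$$
Evaluating at $x$, where $\tilde v=0$, we find $\tilde v(y)\ge-22r^2$.

Consequently $W_k=w_k-w=Z_k+v_k$ satisfies $W_k(y)\ge W_k(x)+\zeta\cdot(y-x)-23|y-x|^2$ for $|y-x|<\varrho$, with $|\zeta|=o(1)$. The same argument applies to $-w_k$, and at a point where both bounds hold their slopes agree. So for $x\in B_\varrho$ outside a set of measure $o(1)$,
$$
|w_k(y)-T_xw(y)-W_k(x)-\zeta\cdot(y-x)|\le C_1|y-x|^2
$$
whenever $|y-x|<\varrho$, with $C_1=C_1(n,\lambda,\Lambda)$. For the remaining $y\in U_k\cap B_{1/2}$ the left side is at most $C|y-x|^2+o(1)$, uniformly. With $C_1>C$ the inequality holds for them too when $k$ is large. This is the desired contradiction.
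\end{proof}

\section{Proof of the main results}\label{secproof}

We start with two observations. First, let $x\in\overline\Omega\cap B_{3/4}$ and let $r\le1/8$ be so small that $\mu(r)\le1/2$. By \eqref{HD}, $\Omega_r^+(x)$ contains a ball of radius $r/8$. Hence for affine $l$
\begin{equation}\label{aff}
|Dl|\le8r^{-1}\sup_{\Omega_r^+(x)}|l|.
\end{equation}
In particular, writing $R_x(r)=\sup_{\Omega_r^+(x)}|u-T_xu|$, we have for small $r=|x-y|$
\begin{equation}\label{two}
|Du(x)-Du(y)|\le8r^{-1}\big(R_x(2r)+R_y(2r)\big).
\end{equation}

Second, let $z\in\overline\Omega$, $B_s(z)\subset B_1$, $E,\delta>0$, and let $\ell$ be affine. Then
\begin{equation}\label{resc}
w(y)=\frac{(u-\ell)(z+sy)}{sE}
\end{equation}
satisfies \eqref{class} with $\xi=D\ell/E$, the operator $\frac sEF(\frac EsM,z+sy)$, and
\begin{equation}\label{hnorm}
\|h\|_{L^q}=\frac{s^{1-n/q}\|f\|_{L^q(B_s(z))}}{E\,\sigma\big(\delta(E+|D\ell|)\big)}.
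\end{equation}
Indeed, $|Dw+\xi|>\delta(1+|\xi|)$ means $|Du|>\delta(E+|D\ell|)$, and there we can divide the equation by $H$. The new operator differs from its value at $y=0$ by at most $\omega(s)|M|$. The rescaling preserves the ellipticity constants, convexity or concavity, and $C^{1,\tau'}$ estimates.

\begin{proof}[Proof of Theorem \ref{thmP}]
We may assume $A_x>0$. Since $\sigma$ is nondecreasing, $\Psi(Cs)\le C\Psi(s)$ for $C\ge1$. Let $C_0,\rho,\delta$ be given by Theorem \ref{flat}(a). If $x\in\partial\Omega$ only the boundary case will occur, and we take $\tau'=1$. Let $r_k=\rho^kr_0$, where $r_0\le1/16$ satisfies $\omega(r_0),\mu(r_0)\le\delta$ and will be reduced once more in Step 3.

Let $z\in\partial\Omega$ be a point nearest to $x$. Call $k$ a \emph{boundary index} if $r_k\ge2|x-z|$, and an \emph{interior index} otherwise. Set $\mathcal B_k=B_{r_k}(z)$ in the first case and $\mathcal B_k=B_{r_k/2}(x)\subset\Omega$ in the second. Let $s_k$ be the radius of $\mathcal B_k$. These balls are nested, and $B_{r_k/2}(x)\subset\mathcal B_k\subset B_{2r_k}(x)$. So the numbers $\phi_k=s_k^{1-n/q}\|f\|_{L^q(\mathcal B_k)}$ satisfy $\phi_k\le C(P(x,4r_k)-P(x,2r_k))$, and
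\begin{equation}\label{Tm}
t_m:=\Psi\Big(\sum_{k\ge m}\phi_k\Big)\le C\,\Psi\big(P(x,4r_m)\big).
\end{equation}

\noindent\emph{Step 1: the iteration.} We construct affine functions $\ell_k$ with slopes $\xi_k$, and numbers $E_k>0$, such that
\begin{equation}\label{ind}
|u-\ell_k|\le s_kE_k\ \mbox{ in }\Omega\cap\mathcal B_k,\qquad E_k\ge\max\{a_k,b_k\},\qquad|\xi_{k+1}-\xi_k|\le C_0E_k.
\end{equation}
Here $a_k\ge0$ and $b_k$ are defined by
\begin{equation}\label{ab}
\delta a_k\,\sigma\big(\delta(a_k+|\xi_k|)\big)=\phi_k,\qquad \delta b_k=2\eta(2r_k)+|\xi_k-\xi_0|\,\mu(r_k).
\end{equation}
Note that $\delta a_k\le\Psi(\phi_k)$. For boundary indices we also require $\ell_k-\ell_g$ to be a multiple of $(y-z)\cdot\nu$.

Take $\ell_0=\ell_g$ if $0$ is a boundary index, and $\ell_0=0$ otherwise. The first two conditions in \eqref{ind} then hold with $E_0=CA_x$.

Given $\ell_k$ and $E_k$, the function \eqref{resc} associated with $\mathcal B_k,\ell_k,E_k$ is $\delta$-normalized, after a rotation. Indeed, $E_k\ge a_k$ and \eqref{hnorm} give $\|h\|_{L^q}\le\delta$. For a boundary index, \eqref{HD} gives $|u-\ell_k|\le\delta r_kb_k\le\delta s_kE_k$ on $\partial\Omega\cap\mathcal B_k$. If $k$ and $k+1$ are of the same type, Theorem \ref{flat}(a) provides $\ell_{k+1}$, and we put
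$$
E_{k+1}=\max\{\rho^\tau E_k,\ a_{k+1},\ b_{k+1}\}.
$$
The type changes at most once. At that step we keep $\ell_{k+1}=\ell_k$ and replace $\rho^\tau$ by $2/\rho$ in this formula. This completes the construction. For $i\le j$ it yields
\begin{gather}
E_j\le C\rho^{\tau(j-i)}E_i+C\max_{i\le k\le j}\rho^{\tau(j-k)}(a_k+b_k),\label{Emax}\\
\sum_{k=i}^jE_k\le CE_i+C\sum_{k=i}^j(a_k+b_k).\label{Esum}
\end{gather}

\noindent\emph{Step 2: control of the slopes.} The series $\sum a_k$ may diverge. We claim that nevertheless, for $m<j$,
\begin{equation}\label{slopes}
|\xi_j-\xi_m|\le CS,\qquad S=E_m+t_m+\sum_{k=m}^{j-1}b_k,
\end{equation}
with $C$ independent of $r_0$. For $m\le k<j$ we have $a_k\le t_m/\delta$, so $E_k\le CS$ by \eqref{Emax}. Call such a $k$ \emph{large} if $\delta|\xi_k|\ge t_m$. For these indices \eqref{ab} gives $\delta a_k\sigma(t_m)\le\phi_k$. Since $\sum_{k\ge m}\phi_k=t_m\sigma(t_m)$, we obtain
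$$
\sum_{k\ \mathrm{large}}a_k\le t_m/\delta
$$
(if $t_m=0$, all these $a_k$ vanish). By \eqref{ind} and \eqref{Esum}, $|\xi_{i'}-\xi_i|\le CS$ whenever all indices in $[i,i')\subset[m,j)$ are large. This proves \eqref{slopes} if every index is large. Otherwise let $i$ and $i'$ be the first and the last index which is not large. Then
$$
|\xi_j-\xi_m|\le|\xi_i-\xi_m|+|\xi_i|+|\xi_{i'}|+C_0E_{i'}+|\xi_j-\xi_{i'+1}|\le CS.
$$

\noindent\emph{Step 3: conclusion.} Let $X_j=\max_{k\le j}|\xi_k-\xi_0|$. By \eqref{slopes} with $m=0$,
$$
X_j\le C\big(E_0+t_0+\hat\eta(4r_0)\big)+C\hat\mu(2r_0)X_j.
$$
We fix $r_0$ so that $C\hat\mu(2r_0)\le1/2$. Then $|\xi_k|\le CA_x$ for all $k$, and hence
$$
a_m+t_m+\sum_{k\ge m}b_k\le C\big[\Psi(P(x,4r_m))+\hat\eta(4r_m)+A_x\hat\mu(4r_m)\big].
$$
Since $\varpi_x(r)\ge A_xr^\tau/4$, from \eqref{Emax} with $i=0$ and then from \eqref{slopes} we get
\begin{equation}\label{cauchy}
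E_m+\sup_{j>m}|\xi_j-\xi_m|\le C\varpi_x(4r_m).
\end{equation}
Now $\varpi_x(r)\to0$ as $r\to0$, so $\xi_k$ converges to some $\xi$ with $|\xi|\le CA_x$. By \eqref{ind} and \eqref{cauchy},
$$
|u(y)-u(x)-\xi\cdot(y-x)|\le2s_mE_m+r_m|\xi-\xi_m|\le Cr_m\varpi_x(4r_m)\quad\mbox{in }\Omega^+_{r_m/2}(x).
$$
As $\varpi_x(r)/r^\tau$ is nonincreasing, this proves \eqref{point} for $r\le r_0/2$, with $Du(x)=\xi$. For larger $r$ it follows from $|u|+|\xi|\le CA_x$.
\end{proof}

We write $M_sf=(M|f|^s)^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $f^*$ be the decreasing rearrangement of $f$. Since $L^{q,1}\subset L^q$,
$$
\Big(\fint_{B_s(x)}|f|^q\Big)^{1/q}\le Cs^{-n/q}\int_0^{|B_s|}f^*(t)\,t^{1/q-1}dt.
$$
As $q<n$, Fubini's theorem gives $P(x,r)\le C\int_0^{|B_r|}f^*(t)t^{1/n-1}dt$. For $f\in L^{n,1}$ this tends to zero with $r$, uniformly in $x$. So $\sup_x\varpi_x(r)\to0$, and we conclude by \eqref{point} and \eqref{two}.

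(ii) We use Hedberg's argument. For every $\varrho>0$ we have $P(x,1/4)\le\varrho M_qf(x)+C\varrho^{1-n/p}\|f\|_{L^p}$. Optimizing, $P(x,1/4)\le C\|f\|_{L^p}^{p/n}(M_qf(x))^{1-p/n}$. Therefore
\begin{equation}\label{hed}
\|P(\cdot,1/4)\|_{L^{np/(n-p)}}\le C\|f\|_{L^p}\qquad\mbox{for }q<p<n,
\end{equation}
and the claim follows from the first inequality in \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
Dividing $u$ by $A$, which preserves the hypotheses on $H$ and $F$, we assume $A=1$. We apply Theorem \ref{thmP} with $\ell_g=T_xg$, $\eta(r)=r^{\alpha'}$, and an exponent $\bar\beta$ in place of $\tau$. For the boundary estimates we take $\bar\beta=\bar\alpha<1$, and for the global ones $\bar\beta=\min\{\bar\alpha,\tau\}$. Let $\beta=\min\{\alpha,\bar\beta\}$, and note that $(1+\gamma)\beta\ge\bar\beta$.

Since $P(x,r)\le Cr^{1-n/p}$, we have $A_x\le C$ and $\varpi_x(r)\le Cr^\beta$. This gives \eqref{a1} and, by \eqref{two}, also \eqref{a2}.

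For \eqref{a3} we return to the iteration. Let $t=|Du(x)|\le C$. By \eqref{cauchy}, $t\le|\xi_k|+Cr_k^\beta$ and $a_k\le Cr_k^\beta$. By \eqref{ab}, $a_k|\xi_k|^\gamma\le C\phi_k\le Cr_k^{1-n/p}$ and $b_k\le Cr_k^{\alpha'}$. So $t^\gamma(a_k+b_k)\le Cr_k^{\bar\beta}$, and \eqref{Emax} gives $t^\gamma E_k\le Cr_k^{\bar\beta}$. Summing a geometric series, $t^\gamma|Du(x)-\xi_k|\le Cr_k^{\bar\beta}$. Thus $t^\gamma R_x(r)\le Cr^{1+\bar\beta}$. Together with $R_x(r)\le Cr^{1+\beta}$ this yields
$$
\big(|Du(x)|+r^\beta\big)^\gamma R_x(r)\le Cr^{1+\bar\beta}.
$$
For $r=|x-y|$ the quantities $|Du(x)|+r^\beta$ and $|Du(y)|+r^\beta$ are comparable, because $|Du(x)-Du(y)|\le Cr^\beta$. Now \eqref{a3} follows from \eqref{two} and the elementary inequality
\begin{equation}\label{Vineq}
|V(\xi)-V(\xi')|\le C(|\xi|+|\xi'|)^\gamma|\xi-\xi'|.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCZ}]
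Let $\theta=1/(1+\gamma)<1$. We normalize so that $\|u\|_{L^\infty}+\|g\|_{W^{2,\bar p}}+\|f\|_{L^p}^\theta=1$.

\smallskip
\noindent\emph{Step 1: a pointwise $C^{1,\theta}$ bound.} Fix $p_1\in(n,\bar p)$. For $x\in\Omega^+_{3/4}$ set
$$
G(x)=M_{p_1}\big(|D^2g|\chi_{B_1}\big)(x),\qquad K(x)=M_qf(x)+\big(1+P(x,1/4)\big)\big(1+G(x)\big).
$$
We have $\|G\|_{L^{\bar p}}\le C$. The potential $P(\cdot,1/4)$ satisfies \eqref{hed} if $p<n$, is bounded in every $L^s$ with $s<\infty$ if $p=n$, and is bounded if $p>n$. So H\"older's inequality gives $\|K\|_{L^p(\Omega^+_{3/4})}\le C$.

By Morrey's inequality, Theorem \ref{thmP} applies at each $x\in\Omega^+_{3/4}$ with $\tau=\theta$, $\ell_g=T_xg$ and $\eta(r)=Cr^{1-n/p_1}\|D^2g\|_{L^{p_1}(B_r(x))}\le CrG(x)$. Here $\hat\eta(r)\le C\min\{1,rG(x)\}\le C(rG(x))^\theta$ and $P(x,r)\le rM_qf(x)$. With $t=|Du(x)|$ we obtain $t^{1+\gamma}\le C(1+P(x,1/4))$, and
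\begin{equation}\label{K}
R_x(r)\le Cr\,\big(rK(x)\big)^\theta\quad(r\le1/4),\qquad t^\gamma\big(1+t+G(x)\big)\le CK(x).
\end{equation}
Define
$$
\Phi(x,r)=\frac{|Du(x)|^\gamma}{r^2}\inf_{\ell\ \mathrm{affine}}\ \sup_{\Omega_1^+\cap B_r(x)}|u-\ell|,\qquad N(x)=\sup_{r>0}\Phi(x,r).
$$
We shall prove that $\|N\|_{L^p(\Omega^+_{1/2})}\le C$.

\smallskip
\noindent\emph{Step 2: stopping balls are nondegenerate.} Let $\varepsilon>0$, let $\delta_1$ be given by Theorem \ref{flat}(b), and let $\delta_2>0$ be small depending on $\delta_1$. Until $\varepsilon$ is fixed, the constants $C,C_2,c$ do not depend on $\varepsilon,\delta_1,\delta_2$. Let $L\ge1$, and let $x\in\Omega^+_{5/8}$ satisfy
$$
N(x)>L,\qquad K(x)\le\delta_2L.
$$
Since $\Phi(x,s)\to0$ as $s\to\infty$, there is $r=r(x)$ such that
\begin{equation}\label{stop}
\Phi(x,r)>L,\qquad\Phi(x,s)\le L\quad\mbox{for }s\ge2r.
\end{equation}
Put $t=|Du(x)|>0$, $E=Lr/t^\gamma$ and $\bar E=(\delta_2Lr)^\theta$. From $Lr^2<t^\gamma\le C(\delta_2L)^{1-\theta}$ we get
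\begin{equation}\label{rsmall}
r\le C\delta_2^{(1-\theta)/2}L^{-\theta/2},
\end{equation}
so $r$ is as small as we wish. By \eqref{stop} and \eqref{K}, $E\le C\bar E$. Hence $\bar E^{1+\gamma}=\delta_2t^\gamma E\le C\delta_2t^\gamma\bar E$. This and the second inequality in \eqref{K} give
\begin{equation}\label{nondeg}
E\le C\bar E\le C\delta_2^{1/\gamma}t,\qquad r\big(1+t+G(x)\big)\le C\delta_2E.
\end{equation}

Let $y\in\Omega^+_{5r}(x)$ with $K(y)\le\delta_2L$. By \eqref{two} and \eqref{K}, $|Du(y)-Du(x)|\le C\bar E$, so $t/2\le|Du(y)|\le2t$. Therefore
\begin{equation}\label{big}
\Phi(y,s)\le36\cdot2^\gamma\,\Phi(x,6s)\le CL\qquad\mbox{for }s\ge r.
\end{equation}
If moreover $y\in B_r(x)$, then $\Phi(y,2r)\ge c\,\Phi(x,r)$ with $c=2^{-\gamma-2}$. Thus
\begin{equation}\label{incl}
\Omega_r^+(x)\subset\{N>cL\}\cup\{K>\delta_2L\}.
\end{equation}

\noindent\emph{Step 3: the measure estimate.} We claim that for some $C_2>1$
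\begin{equation}\label{meas}
\big|\Omega^+_{5r}(x)\cap\{N>C_2L,\ K\le\delta_2L\}\big|\le C\varepsilon r^n.
\end{equation}
By \eqref{stop} there is an affine $\ell_0$ with $|u-\ell_0|\le CEr$ in $\Omega^+_{120r}(x)$. By \eqref{aff} and \eqref{K}, $|D\ell_0-Du(x)|\le C\bar E$. We choose a ball $\mathcal B$ and an affine function $\ell$ as follows.

\smallskip
\noindent$\bullet$ Case 1: $\dist(x,\partial\Omega)\ge20r$. We take $\mathcal B=B_{20r}(x)$ and $\ell=\ell_0$.

\smallskip
\noindent$\bullet$ Case 2: there is $z\in\partial\Omega$ with $|x-z|<20r$. We take $\mathcal B=B_{100r}(z)$ and
$$
\ell(y)=T_xg(y)+\big((D\ell_0-Dg(x))\cdot\nu\big)\,(y-z)\cdot\nu.
$$
On $\partial\Omega\cap\mathcal B$ we have $|(y-z)\cdot\nu|\le Cr^2$, so by \eqref{nondeg}
$$
|u-\ell|\le Cr^2\big(G(x)+1+t\big)\le C\delta_2Er\qquad\mbox{on }\partial\Omega\cap\mathcal B.
$$
Hence $|\ell-\ell_0|\le CEr$ on $\partial\Omega\cap\mathcal B$. The affine function $\ell-\ell_0$ is constant in the direction $\nu$. By \eqref{HD}, every line in that direction which meets $B_{50r}(z)$ meets $\partial\Omega\cap\mathcal B$. So $|\ell-\ell_0|\le CEr$ in $B_{50r}(z)$, hence in $\mathcal B$, and $|D\ell-D\ell_0|\le CE$.

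\smallskip
In both cases $|u-\ell|\le CEr$ in $\Omega\cap\mathcal B$ and $|D\ell|\ge t/2$. Form the function \eqref{resc} on $\mathcal B$, with $CE$ in place of $E$ and $\delta_1$ in place of $\delta$. By \eqref{nondeg} and \eqref{hnorm},
$$
|\xi|\ge\frac{\delta_2^{-1/\gamma}}{C},\qquad\|h\|_{L^q}\le\frac{CrM_qf(x)}{E(\delta_1t)^\gamma}\le C\delta_2\delta_1^{-\gamma}.
$$
For small $\delta_2$, in view of \eqref{rsmall}, all the hypotheses of Theorem \ref{flat}(b) hold. Note that $B_{5r}(x)\subset\frac14\mathcal B$ and $B_{6r}(x)\subset\frac12\mathcal B$. So for all $y\in\Omega^+_{5r}(x)$ outside a set of measure $C\varepsilon r^n$, $u$ differs from an affine function by at most $C(E/r)s^2$ in $\Omega_s^+(y)$, for every $s\le r$. If also $K(y)\le\delta_2L$, then $|Du(y)|\le2t$, so $\Phi(y,s)\le CL$ for $s\le r$. With \eqref{big} this proves \eqref{meas}.

\smallskip
\noindent\emph{Step 4: conclusion.} For $L\ge1$ let $\varrho(L)=\frac12+\frac18L^{-\theta/2}$ and $m(L)=|\{N>L\}\cap\Omega^+_{\varrho(L)}|$. Let $L\ge1/c$. The set $\{N>C_2L,\ K\le\delta_2L\}\cap\Omega^+_{\varrho(C_2L)}$ is covered by the balls $B_{r(x)}(x)$ centered at its points. By \eqref{rsmall} these balls lie in $B_{\varrho(cL)}$ if $\delta_2$ is small. Vitali's lemma gives a disjoint subfamily whose five-fold enlargements cover the set. Using \eqref{meas}, the bound $r^n\le C|\Omega_r^+(x)|$, and \eqref{incl}, we get
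$$
m(C_2L)\le C\varepsilon\,m(cL)+(1+C\varepsilon)\big|\{K>\delta_2L\}\cap\Omega^+_{3/4}\big|.
$$
We multiply by $L^{p-1}$ and integrate over $(1/c,T)$. Fixing $\varepsilon$ so that $C\varepsilon(C_2/c)^p\le1/2$, we absorb the first term on the right, which is finite since $m$ is bounded. Letting $T\to\infty$ gives $\|N\|_{L^p(\Omega^+_{1/2})}\le C$.

Finally, comparing the best affine approximations of $u$ on the balls $B_{2^{-j}r}(x)\subset\Omega_1^+$ and summing over $j$, we find $|Du(x)|^\gamma R_x(r)\le CN(x)r^2$. Let $x,y$ be nearby points of a compact subset of $\Omega^+_{1/2}$, with $|Du(x)|\ge|Du(y)|$. If $|Du(y)|\ge|Du(x)|/2$, then \eqref{two} and \eqref{Vineq} give
$$
|V(Du(x))-V(Du(y))|\le C|x-y|\big(N(x)+N(y)\big).
$$
Otherwise $|Du(x)|\le2|Du(x)-Du(y)|$, and \eqref{Vineq}, \eqref{two} and \eqref{K} give
$$
|V(Du(x))-V(Du(y))|\le C|Du(x)-Du(y)|^{1+\gamma}\le C|x-y|\big(K(x)+K(y)\big).
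$$
So on each compact subset of $\Omega^+_{1/2}$ the difference quotients of $V(Du)$ with small step are bounded in $L^p$ by $C\|N+K\|_{L^p(\Omega^+_{1/2})}\le C$. Since also $|V(Du)|\le CK$, the theorem is proved.
\end{proof}

\end{document}
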